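# The capacity condition characterizes the purely atomic superposition principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study random solutions of the continuity equation whose laws have an $L^q$ density with respect to a reference measure $Q_{\pi,\nu}$ on purely atomic probability measures, and whose velocity is in $L^p$. A. Pinzi proved that they admit purely atomic liftings if the diagonal has zero $p'q'$-capacity with respect to $\nu\otimes\nu$. We show that this condition is also necessary, for every atomless $\nu$ on $\mathbb R^d$ and all $1<p<\infty$, $1<q\le\infty$. If the capacity is positive, there is a stationary counterexample for the Dirichlet–Ferguson measure. If it vanishes, we obtain a stronger conclusion from weaker assumptions: atoms never collide and the lifting is unique, in any complete separable metric space. Finally, for reference measures with equal weights, we prove the principle for all exponents when $\nu$ satisfies a polynomial bound on balls.

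## 1. Introduction

The superposition principle represents a solution of the continuity equation as an average of trajectories. When the solution consists of purely atomic measures, one would like countably many trajectories to suffice. In [Pin25] it is shown that this can fail for a single curve, but holds for suitable random curves under a capacity condition. In this paper we prove the converse, and we strengthen the direct statement.

Let $\mathbf T$ be the set of non-increasing sequences of non-negative numbers with sum $1$. For $\pi\in\mathcal P(\mathbf T)$ and an atomless $\nu\in\mathcal P(\mathbb R^d)$, set
$$Q_{\pi,\nu}:=\operatorname{em}_\sharp(\pi\otimes\nu^\infty),\qquad \operatorname{em}(\mathbf a,\mathbf x):=\sum_i a_i\delta_{x_i}.$$
The main example is the Dirichlet–Ferguson measure $\mathcal D_{\beta\nu}$, $\beta>0$, recalled in §2.3. Throughout the paper,
$$1<p<\infty,\qquad 1<q\le\infty,\qquad r:=p'q'\in(1,\infty),$$
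where primes denote conjugate exponents.

**The atomic superposition principle.** A *lifting* of a narrowly continuous curve $\boldsymbol\mu=(\mu_t)_{t\in[0,T]}$ is a probability measure $\lambda$ on continuous paths such that $E(\lambda):=((\mathrm e_t)_\sharp\lambda)_t=\boldsymbol\mu$, where $\mathrm e_t$ is the evaluation at time $t$.

**Definition 1.1.** Let $b:[0,T]\times\mathbb R^d\times\mathcal P(\mathbb R^d)\to\mathbb R^d$ be Borel, and let $\Lambda\in\mathcal P(C([0,T],\mathcal P(\mathbb R^d)))$ be concentrated on solutions of
$$\partial_t\mu_t+\operatorname{div}(b_t(\cdot,\mu_t)\mu_t)=0.\tag{1.1}$$
The pair $(\Lambda,b)$ is *admissible* for $Q$ if the time marginals of $\Lambda$ are $M_t=u_tQ$, with
$$\int_0^T\|u_t\|_{L^q(Q)}\,dt<\infty,\qquad \int_0^T\!\!\iint|b_t(x,\mu)|^p\,d\mu(x)\,dM_t(\mu)\,dt<\infty.$$
The *atomic superposition principle holds for $Q$* if, for every admissible pair, $\Lambda=E_\sharp\mathfrak L$ for some probability $\mathfrak L$ with the following property: $\mathfrak L$-a.e. $\lambda$ is purely atomic and is concentrated on absolutely continuous solutions of $\dot\gamma(t)=b_t(\gamma(t),(\mathrm e_t)_\sharp\lambda)$.

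The capacity of the diagonal $\Delta\subset\mathbb R^d\times\mathbb R^d$ is
$$\operatorname{cap}_{s,\nu}(\Delta):=\inf\Big\{\int|h|^s+|\nabla h|^s\,d\nu\otimes\nu\ :\ h\in C^1_b(\mathbb R^{2d}),\ h\le1,\ h=1\text{ on }\Delta\Big\}.$$
The main theorem of [Pin25] (Theorem 1.3 there) gives the principle for $Q_{\pi,\nu}$ if $\operatorname{cap}_{s,\nu}(\Delta)=0$ for some finite $s$ with $p'/s+1/q\le1$. By Hölder's inequality, this assumption is the same as $\operatorname{cap}_{r,\nu}(\Delta)=0$. That theorem does not assert uniqueness, and its proof allows trajectories to cross.

We call $\boldsymbol\mu$ *rigid* if $\mu_t=\sum_ia_i\delta_{\gamma_i(t)}$ for all $t$, where the weights $a_i>0$ are constant, the curves $\gamma_i\in AC^p$ never meet, and $\sum_ia_i\delta_{\gamma_i}$ is the only lifting concentrated on absolutely continuous curves. Our main result is the following.

**Theorem 1.2.** *For every atomless $\nu\in\mathcal P(\mathbb R^d)$, the following are equivalent:*

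1. *$\operatorname{cap}_{p'q',\nu}(\Delta)=0$;*
2. *for every $\pi$ and every pair $(\Lambda,b)$ admissible for $Q_{\pi,\nu}$, $\Lambda$-a.e. curve is rigid;*
3. *the atomic superposition principle holds for $Q_{\pi,\nu}$, for every $\pi$;*
4. *the atomic superposition principle holds for $\mathcal D_{\beta\nu}$, for some $\beta>0$.*

The implication (1)⇒(2) is a special case of Theorem 3.1. That result holds in any complete separable metric space. It needs atomicity at one time only, and it replaces the assumption on $M_t$ by a bound on the time-averaged law of a pair of distinct points.

**Necessity of the capacity condition.** Most of the paper is devoted to (4)⇒(1), which we prove in a stronger form.

**Theorem 1.3.** *Let $\operatorname{cap}_{r,\nu}(\Delta)>0$ and $\beta,T>0$. There is a pair $(\Lambda,b)$, admissible for $\mathcal D_{\beta\nu}$, such that:*

1. *$b$ and $M_t$ do not depend on $t$;*
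2. *$\Lambda$-a.e. curve is purely atomic at every time;*
3. *with positive probability, the curve has no purely atomic lifting at all.*

If $\nu$ has a finite $p$-th moment, this $\Lambda$ is concentrated on $AC^p([0,T],\mathcal P_p(\mathbb R^d))$ and has finite energy. Hence the capacity condition is also necessary in the metric version [Pin25, Theorem 4.5]. For regular $\nu$ we obtain an explicit threshold.

**Corollary 1.4.** *Let $\Sigma$ be either $\mathbb R^d$, with $k=d$, or a compact, oriented $k$-dimensional submanifold of $\mathbb R^d$ without boundary. Let $\nu=f\mathcal H^k|_\Sigma$, with $f$ bounded, and bounded away from zero on a non-empty open subset of $\Sigma$. Then the statements of Theorem 1.2 hold if and only if*
$$\frac{p'}k+\frac1q\le1.$$
*In particular, for $k=1$ they fail for all exponents.*

**Beyond the capacity condition.** For particular $\pi$ the range can be larger. The next result covers the Poisson reference measure, which is the second example in [Pin25, §2.3].

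**Theorem 1.5.** *Let $\pi$ be concentrated on the sequences $(\frac1N,\dots,\frac1N,0,\dots)$, $N\ge1$. Assume that $\sup_x\nu(B(x,\varepsilon))\le C\varepsilon^\kappa$ for some $C,\kappa>0$ and all $\varepsilon>0$. Then the atomic superposition principle holds for $Q_{\pi,\nu}$, for all $1<p<\infty$ and $1<q\le\infty$.*

We do not classify all individual $\pi$. The endpoints $p=1$ and $q=1$, excluded in [Pin25], are not part of our equivalence either. However, Theorem 1.3 shows that the principle for $\mathcal D_{\beta\nu}$ fails there as soon as $\operatorname{cap}_{s,\nu}(\Delta)>0$ for some finite $s$.

**Related work.** The equation for random measures comes from [PiSa25]. The capacity of the diagonal governs the diffusions of [Del22, Del24], and criteria for both collision and non-collision of diffusions on configuration spaces are given in [Osa04, AS26]. The proof of rigidity adapts Fuglede's summation argument [Fug57], in the spirit of Aizenman's work on sets avoided by flows [Aiz78].

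For the converse we use plans with barycenter, as in [ADS15], and Smirnov's decomposition [Smi94, PaSt12]. Repeated halving of atoms is the mechanism of the deterministic example in [Pin25, §3.2]. Our task is to realize it with controlled densities, knowing nothing about $\nu$ except that one capacity is positive.

**Plan of the paper.** In **Section 2** we recall the tools. In **Section 3** we prove rigidity. In **Section 4** we show that positive capacity allows a particle to split, at small cost, into two particles that can split again. In **Section 5** we iterate this and prove Theorem 1.3. In **Section 6** we prove Corollary 1.4 and Theorem 1.5.

## 2. Preliminaries

We write $\nu^N$ for the product measure on $(\mathbb R^d)^N$, and $\|\cdot\|_s$ for the norm of $L^s(\nu^N)$. Since $\nu$ is atomless, $\sigma\otimes\nu(\Delta)=0$ for every finite measure $\sigma$.

### 2.1. Liftings

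We use three known facts.

**(L1)** A narrowly continuous solution of $\partial_t\mu_t+\operatorname{div}(v_t\mu_t)=0$ with $v\in L^p(\mu_t\,dt)$ has a lifting concentrated on absolutely continuous solutions of $\dot\gamma=v_t(\gamma)$ [AGS08, Theorem 8.2.1].

**(L2)** Let $\mathcal P^N:=\{\frac1N\sum_{i\le N}\delta_{x_i}\}$, with repetitions allowed. If in addition $\mu_t\in\mathcal P^N$ for all $t$, the lifting in (L1) can be chosen of the form $\frac1N\sum_{i\le N}\delta_{\gamma_i}$ [CLOS22, Theorem C.1]; see also [Pin25, Theorem 3.1].

**(L3)** Suppose that $\Lambda$-a.e. $\boldsymbol\mu$ has a purely atomic lifting concentrated on solutions of $\dot\gamma=b_t(\gamma,\mu_t)$. Then $\mathfrak L$ as in Definition 1.1 exists. Indeed, such liftings form a Borel set and $E$ is continuous, so measurable selection applies; see the proof of [Pin25, Theorem 4.4].

### 2.2. Plans and their cost

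A *plan* is a finite Borel measure $\eta$ on Lipschitz curves in $(\mathbb R^d)^N$. Its *barycenter* is the function $\operatorname{Bar}(\eta)$, if it exists, such that
$$\int\!\!\int_\omega\psi\,ds\,d\eta(\omega)=\int\psi\operatorname{Bar}(\eta)\,d\nu^N\qquad\text{for all Borel }\psi\ge0,$$
where $ds$ is arclength. We set $\operatorname{cost}(\eta):=\|\operatorname{Bar}(\eta)\|_{r'}$, and $\operatorname{cost}(\eta):=\infty$ if there is no barycenter.

The cost bounds the integral of the length. It is subadditive under concatenation, and it does not increase when we restrict $\eta$, pass to subarcs, or reverse the curves. We regard probability plans as random curves.

**Theorem 2.1** ([Smi94, Theorem C], [PaSt12, Proposition 3.8 and Theorem 5.1]). *Let $F\in L^1(\nu^N;\mathbb R^{dN})$, and let $\mu_0,\mu_1$ be finite non-negative measures such that*
$$\int F\cdot\nabla\phi\,d\nu^N=\int\phi\,d(\mu_1-\mu_0)\qquad\text{for all }\phi\in C^1_c.$$
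*Then there is a plan with initial marginal $\mu_0$, final marginal $\mu_1$ and barycenter at most $|F|$. Almost all its curves have unit tangent $F/|F|$ almost everywhere with respect to arclength.*

To obtain this form, one removes the cyclic part of $F\nu^N$, decomposes the acyclic part, and adds constant curves for $\mu_0\wedge\mu_1$.

### 2.3. The Dirichlet–Ferguson measure

Let $\mathrm{GEM}_\beta$ be the law of the sequence $\xi_j=B_j\prod_{i<j}(1-B_i)$, where the $B_j$ are independent $\mathrm{Beta}(1,\beta)$ variables. By [Set94],
$$\mathcal D_{\beta\nu}=\operatorname{em}_\sharp(\mathrm{GEM}_\beta\otimes\nu^\infty).$$
This is $Q_{\pi,\nu}$, with $\pi$ the law of the decreasing rearrangement of $\xi$.

Write $\bar\xi_j:=1-\xi_1-\dots-\xi_j$. A change of variables shows that $(\xi_1,\dots,\xi_N)$ has density
$$\beta^N\,\bar\xi_N^{\,\beta-1}\prod_{j<N}\bar\xi_j^{-1}\tag{2.1}$$
on the simplex. Given these variables, the rest of the sequence is $\bar\xi_N$ times an independent $\mathrm{GEM}_\beta$ sequence.

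## 3. Zero capacity: rigidity

In this section $X$ is a complete separable metric space and $\mathfrak m$ is a finite Borel measure on $X^2$. We say that $\Delta\subset X^2$ is *$(r,\mathfrak m)$-polar* if there are Lipschitz functions $h_n$, equal to $1$ on $\Delta$, with $\int|h_n|^r+|\nabla h_n|^r\,d\mathfrak m\to0$. Here $|\nabla h|$ is the local Lipschitz constant.

A *$p$-curve* is a narrowly continuous curve with a lifting $\lambda$ that is concentrated on absolutely continuous paths and has finite energy, that is, $\iint|\dot\gamma|^p\,dt\,d\lambda<\infty$. This includes the solutions in (L1) and, by [Lis07], all curves in $AC^p([0,T],\mathcal P_p(X))$.

**Theorem 3.1.** *Let $\Lambda$ be concentrated on $p$-curves that are purely atomic for at least one time. Assume that $\Delta$ is $(r,\mathfrak m)$-polar and that*
$$\Pi:=\int\!\!\int_0^T(\mu_t\otimes\mu_t)|_{X^2\setminus\Delta}\,dt\,d\Lambda(\boldsymbol\mu)$$
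*has a density in $L^q(\mathfrak m)$. Then $\Lambda$-a.e. curve is rigid.*

*Proof.* Passing to a subsequence, we may assume that $g:=\sum_n(|h_n|+|\nabla h_n|)\in L^r(\mathfrak m)$. By Hölder's inequality $\int g^{p'}d\Pi<\infty$. So $\Lambda$-a.e. $\boldsymbol\mu$ satisfies
$$\int_0^T\!\!\int_{X^2\setminus\Delta}g^{p'}\,d\mu_t\otimes\mu_t\,dt<\infty.\tag{3.1}$$
Fix such a curve and any lifting $\lambda$ with finite energy.

**Step 1**: two independent paths either coincide or never meet. By (3.1) and Hölder's inequality, $\lambda\otimes\lambda$-a.e. pair $\omega=(\gamma,\gamma')$ satisfies
$$\int_{\{\omega\notin\Delta\}}g(\omega)\,(1+|\dot\omega|)\,dt<\infty.$$
Suppose that $\omega$ meets both $\Delta$ and its complement. Then $\omega\notin\Delta$ on some open interval $I$, and $\omega\in\Delta$ at an endpoint of $I$. Choose $t\in I$ with $g(\omega(t))<\infty$. For every $n$,
$$1\le|h_n(\omega(t))|+\int_I|\nabla h_n|(\omega)\,|\dot\omega|.$$
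The right-hand side is summable in $n$, a contradiction.

**Step 2**: atomicity. By Step 1, $\lambda$-a.e. $\gamma$ satisfies $\lambda(\{\gamma\})=\mu_t(\{\gamma(t)\})$ for all $t$. At a time when $\mu_t$ is purely atomic, the right-hand side is positive for $\lambda$-a.e. $\gamma$. Hence $\lambda=\sum_ia_i\delta_{\gamma_i}$. Two distinct atoms form a pair of positive measure, so they never meet.

**Step 3**: uniqueness. Let $\lambda'$ be a lifting concentrated on absolutely continuous paths. For $\lambda'$-a.e. $\gamma$ and a.e. $t$, we have $\gamma(t)=\gamma_i(t)$ for some $i$. Two absolutely continuous curves have the same speed almost everywhere on the set where they coincide. So $\lambda'$ has the same energy as $\lambda$, and Step 1 applies to $(\lambda+\lambda')/2$. Since $\lambda'$-a.e. path starts at some $\gamma_i(0)$, it equals $\gamma_i$. The weights are determined by $\mu_0$, hence $\lambda'=\lambda$. ∎

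*Proof of Theorem 1.2, assuming Theorem 1.3.* Assume (1), let $(\Lambda,b)$ be admissible for $Q=Q_{\pi,\nu}$, and set $\bar u:=\int_0^Tu_t\,dt\in L^q(Q)$. The $Q$-average of $(\mu\otimes\mu)|_{\Delta^c}$ is $\big(\int\sum_{i\ne j}a_ia_j\,d\pi\big)\nu^2\le\nu^2$. Hence, for Borel $\psi\ge0$,
$$\int\psi\,d\Pi=\int\bar u(\mu)\int_{\Delta^c}\psi\,d\mu\otimes\mu\,dQ(\mu)\le\|\bar u\|_{L^q(Q)}\|\psi\|_{q'}.$$
So $\Pi$ has a density in $L^q(\nu^2)$, and Theorem 3.1 gives (2).

Under (2), the lifting in (L1) must be the purely atomic one, and (L3) gives (3). Clearly (3) implies (4). Finally, Theorem 1.3 shows that (4) implies (1). ∎

## 4. Positive capacity: splitting a particle

In Sections 4 and 5 we assume that $\operatorname{cap}_{r,\nu}(\Delta)>0$.

### 4.1. Leaving the diagonal

A *splitting plan* is a probability plan of finite cost on $(\mathbb R^d)^2$ whose curves $\omega=(\omega^1,\omega^2)$ are parametrized by arclength on a common interval $[0,\ell_0]$, with $\ell_0>0$, and lie on $\Delta$ at time $0$ and at no other time.

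**Lemma 4.1.** *A splitting plan exists.*

*Proof.* Write $\|h\|:=(\|h\|_r^r+\|\nabla h\|_r^r)^{1/r}$ for $h\in C^1_b$. We claim that there are a compact set $\Gamma\subset\Delta$ and $c>0$ such that $\|h\|\ge c$ whenever $h\ge1$ on $\Gamma$.

Otherwise, choose $h_R\ge1$ on $\Delta\cap\overline B_R$ with $\|h_R\|\to0$ as $R\to\infty$. Let $\chi_R\ge0$ be a cut-off that vanishes on $B_{R-1}$, equals $1$ outside $B_R$, and is uniformly bounded in $C^1$. Let $\vartheta\in C^1(\mathbb R;[0,1])$ equal $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. The functions $\vartheta(\vartheta(h_R)+\chi_R)$ are competitors for the capacity, and their norms tend to $0$. This proves the claim.

Thus the restrictions to $\Gamma$ of the functions with $\|h\|\le1$ miss the open convex set $\{\psi\in C(\Gamma):\min\psi>1/c\}$. Separation gives $\mu_0\in\mathcal P(\Gamma)$ with $\int h\,d\mu_0\le\|h\|/c$ for all $h$. By the Hahn–Banach theorem, there are $f,F\in L^{r'}(\nu^2)$ such that
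$$\int h\,d\mu_0=\int(fh-F\cdot\nabla h)\,d\nu^2.$$
Theorem 2.1 gives a plan of finite cost from $\mu_0+f^-\nu^2$ to $f^+\nu^2$. A unit mass of its curves starts on $\Delta$ and ends outside $\Delta$. Cut these curves at their last visit to $\Delta$, and choose $\ell_0$ so that a positive mass has remaining length at least $\ell_0$. Keep this part, truncate it at length $\ell_0$, and normalize. ∎

We now fix a splitting plan $\eta$, and let $\sigma\in\mathcal P(\mathbb R^d)$ be the law of $\omega^1(0)=\omega^2(0)$. We choose $\eta$ according to the following alternative.

- **Case A**: some splitting plan has $\omega^2$ constant almost surely. We take such a plan. The second marginal of $\operatorname{Bar}(\eta)\nu^2$ is $\ell_0\sigma$, so $\sigma\ll\nu$. Conditioning on the starting point, we may assume that $d\sigma/d\nu$ takes values in $\{0\}\cup[1/C,C]$ for some $C$.
- **Case B**: there is no such plan. We take any splitting plan.

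For $\ell\le\ell_0$, let $g_\ell$ be the barycenter of the arcs $\omega|_{[0,\ell]}$, and set $f_\ell:=g_\ell/\ell$. If $S$ is uniform on $[0,\ell]$ and independent of $\omega$, then $\omega(S)$ has law $f_\ell\nu^2$. Since $g_\ell\le g_{\ell_0}$ and $\int g_\ell\,d\nu^2=\ell$, dominated convergence gives
$$\|g_\ell\|_{r'}\to0\qquad\text{as }\ell\to0.\tag{4.1}$$

### 4.2. Preparing the next splitting

The measure $\sigma$ may be singular with respect to $\nu$, so after a splitting neither particle need be at a point where it can split again. We must bring them back to such points, one after the other. They must not meet in between, since a lifting could then exchange them.

**Lemma 4.2.** *Let $\varepsilon>0$ and $\|g_\ell\|_{r'}\le\varepsilon$. There are $K<\infty$ and a plan $\eta'$ with mass at least $1-4\varepsilon$, cost at most $5\varepsilon$, initial marginal at most $f_\ell\nu^2$, and final marginal at most $K\sigma\otimes\nu$. In Case A its curves have constant second component. In Case B they do not meet $\Delta$.*

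*Proof.* Choose $\theta>0$ with $2\theta\|f_\ell\|_{r'}\le\varepsilon$. By (4.1), choose $s_0\in(0,\ell)$ with $s_0\le\varepsilon\ell$ and $\|g_{s_0}\|_{r'}\le\varepsilon\theta$. Then choose $c>0$ so that the event
$$A:=\{|\omega^1-\omega^2|\ge c\text{ on }[s_0,\ell]\}$$
has probability at least $1-\varepsilon$. Set $H:=\emptyset$ in Case A and $H:=\{(x,z):|x-z|\ge c\}$ in Case B.

**Step 1**: there is $K$ such that, for all $\phi\in C^1_c(\mathbb R^{2d})$,
$$\int|\phi|f_\ell\,d\nu^2\le4\varepsilon\|\phi\|_\infty+K\!\int|\phi|\,d\sigma\otimes\nu+4\varepsilon\|\nabla_x\phi\|_r+\varepsilon\|\mathbf 1_H\nabla_z\phi\|_r.\tag{4.2}$$
By homogeneity we may assume that $\|\phi\|_\infty=1$. Define
$$\Phi(x):=\|\phi(x,\cdot)\|_{L^r(\nu)},\qquad G(x):=\|\nabla_x\phi(x,\cdot)\|_{L^r(\nu)}.$$
By Minkowski's inequality, $G$ is an upper gradient of $\Phi$. Also $\|G\|_r=\|\nabla_x\phi\|_r$. Set
$$\psi(x,z):=|\phi(x,z)|\,\min\{1,(\Phi(x)/\theta-1)^+\}.$$
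Then $\psi\le\min\{1,\Phi/\theta\}$ and $|\phi|\le\psi+|\phi|\mathbf 1_{\{\Phi\le2\theta\}}$. The last term has $L^r$ norm at most $2\theta$. Discarding also the events $A^c$ and $\{S<s_0\}$, we obtain
$$\int|\phi|f_\ell\,d\nu^2\le3\varepsilon+\mathbb E\,\psi(\omega(s_0))+\mathbb E\Big[\mathbf 1_A\int_{s_0}^\ell|(\psi\circ\omega)'|\,ds\Big].\tag{4.3}$$

For the first expectation, we use $|\phi|^r\le|\phi|$ and Young's inequality:
$$\begin{aligned}\mathbb E\,\psi(\omega(s_0))&\le\frac1\theta\int\Phi\,d\sigma+\frac1\theta\int G(x)g_{s_0}(x,z)\,d\nu^2\\&\le\frac1\theta\Big(\int|\phi|\,d\sigma\otimes\nu\Big)^{1/r}+\varepsilon\|\nabla_x\phi\|_r\\&\le\varepsilon+K\int|\phi|\,d\sigma\otimes\nu+\varepsilon\|\nabla_x\phi\|_r.\end{aligned}$$

For the second expectation, on $A$ and for a.e. $s\in[s_0,\ell]$, we have
$$|(\psi\circ\omega)'|\le\Big(|\nabla_x\phi|+\mathbf 1_H|\nabla_z\phi|+\theta^{-1}|\phi|\,G\,\mathbf 1_{\{\Phi\le2\theta\}}\Big)(\omega).$$
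Integrating first in $z$, we see that the last summand is bounded uniformly in $\theta$:
$$\big\|\theta^{-1}\phi\,G\,\mathbf 1_{\{\Phi\le2\theta\}}\big\|_r^r=\int_{\{\Phi\le2\theta\}}(\Phi/\theta)^rG^r\,d\nu\le2^r\|\nabla_x\phi\|_r^r.$$
So the second expectation is at most $\|g_\ell\|_{r'}\big(3\|\nabla_x\phi\|_r+\|\mathbf 1_H\nabla_z\phi\|_r\big)$. Substituting in (4.3) proves (4.2).

**Step 2**: duality. Apply the Hahn–Banach theorem to (4.2), in the product of $C_0$, $L^1(\sigma\otimes\nu)$ and two $L^r$ spaces. We obtain
$$\int\phi f_\ell\,d\nu^2=\int\phi\,d\zeta+\int\phi h\,d\sigma\otimes\nu-\int F\cdot\nabla\phi\,d\nu^2.$$
Here $\zeta$ is a signed measure of total variation at most $4\varepsilon$, $|h|\le K$, $\|F\|_{r'}\le5\varepsilon$, and the $z$-component of $F$ vanishes outside $H$. Theorem 2.1 gives a plan
$$\text{from}\quad\mu_0:=f_\ell\nu^2+\zeta^-+h^-\sigma\otimes\nu\qquad\text{to}\quad\mu_1:=\zeta^++h^+\sigma\otimes\nu.$$
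Multiply it by $d(f_\ell\nu^2)/d\mu_0$ evaluated at the initial point, and by $d(h^+\sigma\otimes\nu)/d\mu_1$ evaluated at the final point. The resulting plan $\eta'$ has the required mass, cost and marginals.

**Step 3**: collisions. The curves of $\eta'$ have constant second component while they are outside $H$. This settles Case A. In Case B, the curves start outside $\Delta$. Suppose that a positive mass of them reaches $\Delta$. Short arcs ending at the first hitting time lie outside $H$. Reversed and normalized, they form a splitting plan with constant second component, which is excluded in Case B. ∎

**Proposition 4.3.** *For every $\varepsilon>0$ there are $K<\infty$ and a plan $\eta^\varepsilon$ on curves $\omega:[0,2]\to(\mathbb R^d)^2$, with mass at least $1-\varepsilon$ and cost at most $\varepsilon$, such that*
$$(\mathrm e_0)_\sharp\eta^\varepsilon\le(\mathrm{id},\mathrm{id})_\sharp\sigma,\qquad(\mathrm e_1)_\sharp\eta^\varepsilon\le K\sigma\otimes\nu,\qquad(\mathrm e_2)_\sharp\eta^\varepsilon\le K\nu\otimes\sigma,$$
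*and $\omega([1,2])\cap\Delta=\emptyset$ for $\eta^\varepsilon$-a.e. $\omega$.*

*Proof.* Apply Lemma 4.2 with $\varepsilon/16$ in place of $\varepsilon$. On $[0,1]$, follow $\eta$ up to $\omega(S)$, and then follow a curve $\omega'$ sampled from $\eta'$ given its initial point. Since the initial marginal of $\eta'$ is only dominated by $f_\ell\nu^2$, this sampling uses a sub-probability kernel; we discard the missing mass.

In Case A, stay at rest on $[1,2]$. The second component is still at its initial position, which has law $\sigma$. So the final law is at most $K\sigma\otimes\nu|_{\{d\sigma/d\nu>0\}}\le KC^2\nu\otimes\sigma$. In particular it does not charge $\Delta$.

In Case B, apply Lemma 4.2 also to $\eta$ with its two components exchanged. This gives a plan $\eta''$ that avoids $\Delta$, with initial marginal at most $f_\ell\nu^2$ and final marginal at most $K\nu\otimes\sigma$. On $[1,2]$, retrace $\omega'$ back to $\omega(S)$ and then follow $\eta''$.

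The lost mass is at most $8\varepsilon/16$, and the cost is at most $(1+3\cdot5)\varepsilon/16$. ∎

### 4.3. A marker

The same pair of particles will move in three different ways, while the velocity has to be a function of the current measure. We record the relevant information in the position of an extra particle.

**Lemma 4.4.** *There are a probability density $\rho$ with respect to $\nu$ and a constant $C_*\ge\|\rho\|_{r'}$ with the following property. For every $\delta>0$ there are a Borel partition $R^1,R^2,R^3$ of $\mathbb R^d$ and probability densities $\rho^j$ such that:*

1. *$\rho^j$ vanishes outside $R^j$, and $\|\rho^j\|_{r'}\le C_*$;*
2. *any two of $\rho\nu,\rho^1\nu,\rho^2\nu,\rho^3\nu$ are joined by a plan of cost at most $\delta$.*

*Proof.* One of the components of $\eta$ is non-constant with positive probability. Its barycenter is bounded by a marginal of $g_{\ell_0}$, which is in $L^{r'}(\nu)$ by Jensen's inequality. Conditioning and truncating, we obtain a random unit-speed curve $y:[0,\ell_1]\to\mathbb R^d$ with barycenter $g\in L^{r'}(\nu)$.

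By Fubini's theorem there is a vector $e$ such that, almost surely, $e\cdot\dot y\ne0$ almost everywhere. By the area formula, $s\mapsto e\cdot y(s)$ then maps Lebesgue measure to an absolutely continuous measure. Set
$$R^j_k:=\{x:\lfloor k\,e\cdot x\rfloor\equiv j\bmod3\}.$$
By the Riemann–Lebesgue lemma, the fraction of any given time interval that $y$ spends in $R^j_k$ tends to $1/3$ as $k\to\infty$.

For each $n\ge1$, divide $[0,\ell_1]$ into $n$ equal blocks. Choose $k_n$ so that, with probability at least $1-2^{-n-1}$, the curve spends at least a quarter of each block in each $R^j_{k_n}$. Condition on all these events. This at most doubles $g$.

Let $U$ be uniform on $[0,\ell_1]$, and let $\rho\nu$ be the law of $y(U)$. Given $n$, choose $U_j$ uniformly among the times in the block of $U$ at which $y\in R^j_{k_n}$. The law $\rho^j\nu$ of $y(U_j)$ satisfies $\rho^j\le8g/\ell_1$. The arc between any two of the times $U,U_1,U_2,U_3$ lies in the block of $U$, so its barycenter is at most $2g/n$. It remains to take $n$ large. ∎

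## 5. A stationary evolution without purely atomic liftings

One particle will perform an infinite sequence of loops in finite time. In the $n$-th loop, a fixed part of its mass is forced through atoms of size at most $2^{-n}$. We specify the order of the splittings, then the masses, and then the motion.

### 5.1. The loops

Fix $n\ge1$. We name particles by words $v$ in the letters $1,2$, of length $|v|\le n$. The empty word is $o$, and words of length $n$ are *leaves*.

A *flip* of $v$ is a phase in which $v$ splits into two particles, which move and then merge back into $v$. These two particles receive names used in no other phase. The *tour* of a leaf consists of one flip. The tour of any other $v$ consists of the following, in order:

1. a flip of $v$;
2. the *first pass*, in which $v$ splits into $v1$ and $v2$, and these move;
3. the tour of $v1$;
4. the *second pass*, in which $v1$ and $v2$ move;
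5. the tour of $v2$;
6. the *third pass*, in which $v1$ and $v2$ move and merge into $v$;
7. a flip of $v$.

The $n$-th *loop* is the tour of $o$. It is a finite alternating sequence of flips and passes, which we call *phases*. During the tour of $v$, the siblings of $v$ and of its ancestors are *parked*; there are $|v|$ of them.

All these particles are the *main particles*. Except for $o$, main particles of different loops are regarded as different. The *depth* of a particle is the number of splittings that separate it from $o$. In each phase, the two deepest particles form the *active pair*. In addition, there are one *marker* and infinitely many *spectators*, and the spectators never move.

### 5.2. The masses

Order the two products of each splitting, with $v1$ before $v2$. A main particle is a *remainder* if it is $o$, or if it is the second product of the splitting of a remainder. The other main particles are *ordinary*. Exactly one remainder is present in each phase.

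**Lemma 5.1.** *There are positive random masses for all particles, additive under splitting and with total $1$ in each phase, together with deterministic compact intervals $I_w$ and constants $C_n\ge1$, such that:*

1. *the marker has mass in $[0.5,0.55]$, and every remainder has mass in $[0.24,0.4]$;*
2. *an ordinary particle $w$ of depth $k$ has mass in $I_w\subset[0.09\cdot2^{-k},\,0.11\cdot2^{-k}]$;*
3. *the intervals in (1) and the $I_w$, called windows, are pairwise disjoint, and no spectator has its mass in a window;*
4. *in each phase of the $n$-th loop, the sequence of masses of the marker, the main particles and the spectators has law at most $C_n\mathrm{GEM}_\beta$.*

*Proof.* Let the marker have mass $m_*$, uniform on $[0.5,0.55]$, and let $o$ have mass $m$, uniform on $[0.35,0.4]$. Give the spectators the masses $(1-m_*-m)\xi_j$, where $\xi\sim\mathrm{GEM}_\beta$. Their total lies in $[0.05,0.15]$.

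For each splitting $e$ in the $n$-th loop, give the first product a mass $U_e$ that is uniform on $[\theta_e,\theta_e+\delta_n]$, and give the second product the rest. All these variables are independent. We choose the parameters by induction on $n$.

The masses of the ordinary particles of the loop are non-zero linear forms in the $U_e$. They are pairwise distinct, because the deepest variable in such a form, together with its sign, identifies the particle. If $U_e=2^{-k}/10$ whenever $e$ has products of depth $k$, then every ordinary particle of depth $k$ has mass $2^{-k}/10$. Call these numbers the *nominal values*.

Assume that the windows of the earlier loops contain no nominal value. Take $(\theta_e)$ to be a small generic perturbation of the nominal choice. The values of the forms at $(\theta_e)$ are then distinct, not nominal, and outside the earlier windows. For small $\delta_n$, the ranges $I_w$ of the forms are therefore disjoint from each other, from the earlier windows and from the nominal values, and they satisfy (2). A remainder has mass at least $m-0.11\sum_{k\ge1}2^{-k}\ge0.24$, which gives (1).

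Each spectator's mass has an atomless law, and only finitely many of these masses exceed a given positive number. So we can also take $\delta_n$ so small that, with probability at least $1-2^{-n-1}$, no spectator's mass lies in a window of the $n$-th loop.

In a given phase, the masses of the marker and the main particles are an invertible linear image of $m_*$, $m$ and finitely many $U_e$. So they have a bounded joint density. Their sum is at most $0.95$, and on this region (2.1) is bounded from below. This proves (4). Finally, condition on the event that no spectator's mass lies in any window. It has probability at least $1/2$, so this gives (3) and at most doubles $C_n$. ∎

From now on the constants $C_n$ are fixed. The motion will be independent of the masses.

### 5.3. The passes

**Lemma 5.2.** *Let $\kappa_n>0$ be arbitrary. There are a probability measure $\bar\sigma$ and, for each $n$, constants $L_n,c_n>0$ and a random continuous motion of the main particles through the passes of the $n$-th loop, with the flips omitted, such that:*

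1. *the initial position of $o$ has law $\bar\sigma$;*
2. *each pass is a plan of cost at most $\kappa_n$;*
3. *the tour of each $v$ begins and ends in the same configuration, in which $v$ and the parked particles have joint law at most $L_n\sigma\otimes\nu^{|v|}$;*
4. *in each pass the main particles stay at mutual distance at least $c_n$, except for the active pair in a first or third pass.*

*Proof.* Fix $n$ and $\delta>0$. We will choose numbers $\varepsilon_0,\dots,\varepsilon_{n-1}$ below. Let $\eta^k$ and $K_k\ge1$ be given by Proposition 4.3 with $\varepsilon_k$, and set $A_k:=K_0\cdots K_{k-1}$, with $A_0=1$. Write $\eta^k=\int\eta^k_x\,d\sigma(x)$, where $\eta^k_x$ has mass at most $1$ and its curves start at $(x,x)$.

**Step 1**: construction. Sample $x_o\sim\sigma$. Given $x_v$ with $|v|=k<n$, sample $\omega_v$ from $\eta^k_{x_v}$, and declare failure with the remaining probability. Set
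$$x_{v1}:=\omega_v^1(1),\qquad x_{v2}:=\omega_v^2(2).$$
In the three passes of $v$, the pair $(v1,v2)$ follows $\omega_v|_{[0,1]}$, then $\omega_v|_{[1,2]}$, and then $\omega_v$ backwards from time $2$ to time $0$. Thus every tour ends where it began.

By induction, if there is no failure before $v$ is reached, $x_v$ and the parked positions have joint law at most $A_k\sigma\otimes\nu^k$. Consequently, $\omega_v$ and the parked positions have joint law at most $A_k\eta^k\otimes\nu^k$. So $A_k\varepsilon_k$ bounds the probability of failure at $v$, the mean length of $\omega_v$, and the cost of each pass of $v$.

**Step 2**: separation. Set $s_0:=1$. For $k\ge1$, once $\varepsilon_0,\dots,\varepsilon_{k-1}$ are fixed, choose $s_k\in(0,s_{k-1}]$ with
$$A_k\,\sigma\otimes\nu(\{|x-z|\le ns_k\})\le\delta.$$
For each $k\ge0$, choose $\varepsilon_k$ with $A_k\varepsilon_k\le\delta s_k$. Outside an event of probability at most $3\cdot2^n\delta$, the following hold:

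- there is no failure;
- each $\omega_v$ has length at most $s_{|v|}$;
- each non-leaf $w\ne o$ starts its tour at distance greater than $ns_{|w|}$ from its sibling.

During the tour of $w$, its descendants then stay within distance $ns_{|w|}$ of $x_w$, so they miss the parked sibling. By Proposition 4.3, the active pair does not meet in a second pass. By compactness, (4) holds for some $c_n>0$ outside a further event of probability at most $\delta$.

**Step 3**: a common initial law. Take $\delta\le\kappa_n/2$ so small that the good event obtained in Step 2 has probability at least $1-2^{-n-1}$. On this event $x_o$ has law $\varsigma_n\sigma$, with $\varsigma_n\le1$. The function $\varsigma:=\inf_n\varsigma_n$ satisfies $\int\varsigma\,d\sigma\ge1/2$. Restrict to the good event and multiply by the weight
$$\frac{\varsigma(x_o)}{\varsigma_n(x_o)\int\varsigma\,d\sigma}\le2.$$
We obtain a probability measure under which $x_o$ has law $\bar\sigma:=\varsigma\sigma/\int\varsigma\,d\sigma$, for every $n$. All the bounds are at most doubled. ∎

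By (4), the main particles are at mutual distance at least $c_n$ at the beginning and at the end of every tour.

### 5.4. The flips and the velocity

For a phase $i$ of the $n$-th loop, let $N_i$ be the number of main particles plus one, for the marker. Let $Z_i\subset(\mathbb R^d)^{N_i}$ be the closed set where the main particles are at mutual distance at least $c_n/2$. In this definition the active pair is exempt, unless $i$ is a second pass.

**Lemma 5.3.** *There are probability plans $\eta_i$ on $(\mathbb R^d)^{N_i}$, one for each phase, such that:*

1. *the costs in the $n$-th loop add up to at most $2^{-n}/C_n$;*
2. *the final law of each phase is the initial law of the next one, after the prescribed merging or splitting at coinciding positions, and each loop begins and ends with $(o,\text{marker})$ distributed as $\bar\sigma\otimes\rho\nu$;*
3. *the curves of $\eta_i$ lie in $Z_i$;*
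4. *for each $n$ there is a Borel partition $R^1_n,R^2_n,R^3_n$ of $\mathbb R^d$ such that, in every $j$-th pass of the $n$-th loop, the marker is at rest in $R^j_n$.*

*Proof.* In the $n$-th loop we use Lemma 4.4 with a parameter $\delta$ chosen below. In a $j$-th pass, move the main particles as in Lemma 5.2, and add an independent marker at rest with law $\rho^j\nu$. The cost is at most $C_*\kappa_n$.

A flip of $v$ has to change the law of the marker from that of the preceding pass to that of the following pass. At the two ends of the loop we use $\rho\nu$ instead. Start from the configuration in Lemma 5.2(3), with an independent marker, and perform three moves:

- split $v$, and move the pair along $\eta$, conditioned on its starting point, for a length that is uniform on $[0,\ell]$;
- move the marker along an independent plan from Lemma 4.4;
- let the pair retrace its path and merge.

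The cost is at most
$$2L_nC_*\|g_\ell\|_{r'}+L_n\|f_\ell\|_{r'}\,\delta,$$
and (3) holds if $\ell\le c_n/2$. The number of phases depends only on $n$. So we obtain (1) by choosing first the $\kappa_n$, and then, in each loop, $\ell$ by (4.1) and finally $\delta$. ∎

**Lemma 5.4.** *For each phase $i$ there are a Borel vector field $V_i$ on $(\mathbb R^d)^{N_i}$ and a random integral curve of $V_i$, of random duration, with the same initial and final laws as $\eta_i$. This curve satisfies (3) and (4) of Lemma 5.3. Its mean occupation measure is $u_i\nu^{N_i}$, where*
$$\|u_i\|_q\le\operatorname{cost}(\eta_i),\qquad\int|V_i|^pu_i\,d\nu^{N_i}\le\operatorname{cost}(\eta_i).\tag{5.1}$$
*Its mean duration and mean length are also at most $\operatorname{cost}(\eta_i)$.*

*Proof.* Define $F$ by
$$\int\Psi\cdot F\,d\nu^{N_i}=\iint\Psi(\omega)\cdot\dot\omega\,dt\,d\eta_i(\omega)$$
for all bounded Borel fields $\Psi$. Then $|F|\le\operatorname{Bar}(\eta_i)$. Apply Theorem 2.1 to $F$ and the initial and final laws of $\eta_i$. The new curves stay in $Z_i$, because $Z_i$ is closed, contains their initial points, and $F$ vanishes outside it. In a pass, the marker component of $F$ vanishes, so (4) is preserved. Constant curves are given duration zero, which settles the case $F=0$.

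Otherwise, let $G:=|F|/\|F\|_{r'}$, and set
$$V_i:=G^{1-r'/q}\,F/|F|\quad\text{on }\{F\ne0\},\qquad V_i:=0\quad\text{elsewhere}.$$
Run each curve with speed $|V_i|$. The occupation density is the barycenter divided by the speed, so $u_i\le\|F\|_{r'}G^{r'/q}$. This gives the first bound in (5.1), and hence the bound on the mean duration. The second bound follows from $\int G^{r'}d\nu^{N_i}=1$ and the identity
$$1+(p-1)(1-r'/q)=r'.$$
The mean length is at most $\|F\|_1$. ∎

### 5.5. Proof of Theorem 1.3

**Step 1**: a stationary motion. Run the loops $n=1,2,\dots$ in order. Sample each phase from Lemma 5.4, conditionally on its initial configuration. This is consistent by Lemma 5.3(2). We call the whole sequence a *cycle*.

By Lemma 5.3(1), the duration $\tau$ and the total length of a cycle have finite mean. Moreover $\tau>0$ almost surely, because the active pair separates during each first pass. At the end of the cycle the main particles converge to a single point, and the marker converges as well. The limit has law $\bar\sigma\otimes\rho\nu$, since this is the law at the end of every loop.

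We can therefore build a stationary two-sided Markov chain of cycles, each starting where the previous one ends. Its durations $\tau_k$ are stationary and positive, so their sums diverge in both directions. Concatenating the cycles gives a motion $(Y_t)_{t\in\mathbb R}$ in which cycle $0$ starts at time $0$. By the special flow construction [CFS82, Chapter 11], the probability measure
$$\frac1{\mathbb E\tau}\,\mathbb E\int_0^{\tau_0}\delta_{Y_{s+\cdot}}\,ds\tag{5.2}$$
is invariant under time shifts.

Independently of this motion, sample the masses from Lemma 5.1, once for all cycles, and place the spectators according to $\nu^\infty$. Let $\mu_t$ be the sum of the Dirac masses of all particles, with their weights, and let $\Lambda$ be the law of $(\mu_t)_{t\in[0,T]}$. The curves are narrowly continuous and purely atomic at every time, and $M_t=M$ does not depend on $t$.

**Step 2**: the density. Let $P_i$ be the law of the mass sequence in phase $i$. By (5.2),
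$$M=\frac1{\mathbb E\tau}\sum_i\operatorname{em}_\sharp\big(P_i\otimes u_i\nu^{N_i}\otimes\nu^\infty\big).$$
If $i$ belongs to the $n$-th loop, then $P_i\le C_n\mathrm{GEM}_\beta$. So the $i$-th term has a density with respect to $\mathcal D_{\beta\nu}$ that is bounded by a conditional expectation of $C_nu_i$. By (5.1) and Lemma 5.3(1),
$$\Big\|\frac{dM}{d\mathcal D_{\beta\nu}}\Big\|_{L^q(\mathcal D_{\beta\nu})}\le\frac1{\mathbb E\tau}\sum_n2^{-n}<\infty.$$

**Step 3**: the vector field. The occupation measures are absolutely continuous. So, almost surely and for a.e. $t$, all particles are at distinct positions. At such a time $\mu_t$ determines the phase and the names of the moving particles, as follows.

By Lemma 5.1, the windows identify the marker, the remainder and each ordinary particle. The deepest ordinary particle identifies the splitting that produced the active pair. If this splitting belongs to a flip, the phase is determined. Otherwise the phase is one of three passes, and the set $R^j_n$ that contains the marker tells which.

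Whenever a measure $\mu$ matches a phase $i$ in this way, define $b(\cdot,\mu)$ at the identified atoms as the corresponding components of $V_i$. Set $b=0$ in all other cases. Since $(x,\mu)\mapsto\mu(\{x\})$ is Borel, so is $b$. By construction, $b(\cdot,\mu_t)$ is the velocity of the particles for a.e. $t$. The masses are at most $1$, so (5.1) gives
$$\iint|b|^p\,d\mu\,dM\le\frac1{\mathbb E\tau}\sum_i\int|V_i|^pu_i\,d\nu^{N_i}<\infty.$$
Equation (1.1) holds during each phase. The curve is continuous, and the phases accumulate at only finitely many times in $[0,T]$. Hence (1.1) holds on $[0,T]$, and $(\Lambda,b)$ is admissible.

**Step 4**: the atoms of a lifting follow the main particles. With positive probability, a cycle ends at some time $t_*\in(0,T)$. Let $x_*$ be the position of $o$ at that time. Almost surely, $x_*$ differs from the positions of the marker and of the spectators. Thus $\mu_{t_*}(\{x_*\})=m$, the mass of $o$.

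Fix such a curve, and suppose that it has a purely atomic lifting $\lambda$. Choose finitely many atoms $\gamma_1,\dots,\gamma_J$ of $\lambda$, with $\gamma_j(t_*)=x_*$ and total mass greater than $m-0.01$. Let $\varepsilon\le0.01$ be a positive lower bound for their masses.

Choose a ball around $x_*$ in which the spectators have total mass less than $\varepsilon/2$, and whose closure does not contain the marker at time $t_*$. For $t$ close to $t_*$, the points $\gamma_j(t)$ lie in this ball and the marker does not. Since $\mu_t(\{\gamma_j(t)\})\ge\varepsilon$, we obtain:
$$\text{the main particles located at }\gamma_j(t)\text{ have total mass at least }\varepsilon/2.\tag{5.3}$$
Fix $n$ so large that $2^{-n}<\varepsilon/2$ and (5.3) holds throughout the $n$-th loop of this cycle.

**Step 5**: contradiction. At the start of the tour of the particle $1$, the only main particles are $1$ and $2$, and they are at distinct positions. The particle $2$ has mass at most $m-0.045$. If all the $\gamma_j$ were located there, their total mass would be at most $m-0.045+\varepsilon/2$, which is false. So some $\gamma=\gamma_j$ is located at the particle $1$.

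Suppose that $\gamma$ is located at a non-leaf $v$ at the start of its tour. By the definition of $Z_i$, throughout this tour the particles that descend from $v$ stay away from the other main particles. By (5.3) and continuity, $\gamma$ remains on the descendants of $v$. So at the end of the first pass it is at $v1$ or at $v2$.

If it is at $v1$, it is there at the start of the tour of $v1$. If it is at $v2$, it stays on $v2$ during the tour of $v1$ and during the second pass, because $v2$ meets no other main particle in that time. It is then at $v2$ at the start of the tour of $v2$.

By induction, $\gamma$ is located at a leaf descending from $1$, at the start of the tour of that leaf. The leaf is ordinary, so its mass is less than $2^{-n}<\varepsilon/2$. No other main particle is at the same position. This contradicts (5.3). ∎

**Remark 5.5.** Conditioning on the event in Step 4 multiplies the density and energy bounds by a constant. It gives an admissible pair, with $u\in L^\infty_t(L^q)$, for which almost no curve has a purely atomic lifting.

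## 6. Specific reference measures

### 6.1. The dimensional threshold

*Proof of Corollary 1.4.* The stated inequality is $r\le k$. If it holds, then $k\ge2$, and the capacity vanishes by [Pin25, Propositions 5.5 and 6.8].

If $r>k$, take a coordinate ball $B\subset\Sigma$ on which $f$ is bounded away from zero. By Morrey's inequality, every competitor $h$ satisfies
$$1=h(z,z)\le C\|h(\cdot,z)\|_{W^{1,r}(B)}\qquad\text{for all }z\in B.$$
Raising to the power $r$ and integrating in $z$ shows that the capacity is positive. We conclude by Theorem 1.2. ∎

The particles of Section 5 stay in $\operatorname{supp}\nu$. So the condition on the exponents is also optimal in the Riemannian statements [Pin25, Theorems 6.9 and 6.10].

### 6.2. Equal weights

Let $Q=Q_{\pi,\nu}$ be as in Theorem 1.5, and let $(\Lambda,b)$ be admissible. Then $Q$ is a mixture of the laws $Q_N$ of the empirical measures of $N$ independent $\nu$-distributed points. For $\Lambda$-a.e. curve, $\mu_t$ is uniform on a finite set for a.e. $t$, and $\boldsymbol\mu\in AC^p([0,T],(\mathcal P_1,W_1))$.

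**Lemma 6.1.** *Let $Z\subset\mathcal P_1$ be closed and non-empty, let $Y\subset\mathcal P_1$ be Borel, and set $D(\mu):=\operatorname{dist}_{W_1}(\mu,Z)$. Assume that, for some $s>r$,*
$$Q(Y\cap\{0<D<\varepsilon\})=O(\varepsilon^s)\qquad\text{as }\varepsilon\to0.$$
*Then $\Lambda$-a.e. curve has the following property. On any interval where $\mu_t\in Y$ for a.e. $t$, either $\mu_t\in Z$ for all $t$, or $\mu_t\notin Z$ for all $t$.*

*Proof.* The function $g:=\mathbf 1_{Y\setminus Z}/D$ is in $L^r(Q)$. By Hölder's inequality, $\Lambda$-a.e. curve satisfies $\int_0^Tg(\mu_t)^{p'}dt<\infty$, and hence $\int_0^Tg(\mu_t)|\dot{\boldsymbol\mu}|\,dt<\infty$. So $\log D(\mu_t)$ has an integrable derivative on each component of $\{D(\mu_t)>0\}$ in the given interval. Thus $D(\mu_t)$ cannot tend to zero at an endpoint of such a component. ∎

*Proof of Theorem 1.5.* Let $\mathcal S^N$ be the set of probability measures supported on at most $N/2$ points. Both $\mathcal S^N$ and $\mathcal P^N$ are closed. Fix $N_0\ge2$ with $\kappa N_0/4>r$, and let $N\ge N_0$.

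We use the following consequence of the bound on balls. For fixed $L$ and $C$, the probability that $L$ independent points can be divided into at most $L/2$ groups of diameter at most $C\varepsilon$ is $O(\varepsilon^{\kappa L/2})$.

**Step 1**: Lemma 6.1 applies to $Z=\mathcal S^N$ and $Y=\mathcal P^N$. Only $Q_N$ charges $\mathcal P^N\setminus\mathcal S^N$. If $D(\mu)<\varepsilon$, each of the $N$ points of $\mu$ is within distance $N\varepsilon$ of a set of at most $N/2$ points. This has probability $O(\varepsilon^{\kappa N/2})$.

**Step 2**: Lemma 6.1 applies to $Z=\mathcal P^N$ and $Y=\mathcal P_1\setminus\mathcal S^N$. Only the $Q_L$ with $L>N/2$ and $L\ne N$ charge $Y\setminus Z$. We show that $Q_L(D<\varepsilon)=O(\varepsilon^{\kappa N/4})$, uniformly in such $L$. Suppose that
$$W_1\Big(\frac1L\sum_{i\le L}\delta_{x_i},\ \frac1N\sum_{j\le N}\delta_{y_j}\Big)<\varepsilon.$$

First let $L<8N$. By integrality of the transportation polytope, there is an optimal coupling whose entries are multiples of $1/(NL)$. The edges of its support have length less than $NL\varepsilon$. If a connected component of the support contains $a$ of the points $x_i$ and $a'$ of the points $y_j$, then $a/L=a'/N$. Since $L$ does not divide $N$, we have $a\ge2$. So the $x_i$ form at most $L/2$ groups of diameter $O(\varepsilon)$, which has probability $O(\varepsilon^{\kappa L/2})$.

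Now let $L\ge8N$. At least $L/2$ of the $x_i$ are within distance $2\varepsilon$ of some $y_j$. For each such $y_j$, choose one of these $x_i$ as a representative. At least $L/4$ other points are then within distance $4\varepsilon$ of one of at most $N$ representatives. A union bound over the two sets of indices gives, for small $\varepsilon$, a probability at most
$$4^L\big(CN(4\varepsilon)^\kappa\big)^{L/4}\le(C'\varepsilon^\kappa)^{2N},$$
where $C'$ does not depend on $L$.

**Step 3**: conclusion. Fix a curve for which the conclusions of Steps 1 and 2 hold for all $N\ge N_0$. If $\mu_t$ has fewer than $N_0$ atoms for a.e. $t$, then $\mu_t\in\mathcal P^{N_0!}$ for all $t$, by continuity.

Otherwise $\mu_{t_0}\in\mathcal P^N\setminus\mathcal S^N$ for some $t_0$ and some $N\ge N_0$. Let $I$ be the component of $t_0$ in the closed set $\{t:\mu_t\in\mathcal P^N\}$. By Step 1, the curve avoids $\mathcal S^N$ on $I$, and hence on a relatively open interval containing $I$. By Step 2, it lies in $\mathcal P^N$ on that interval. Thus $I=[0,T]$.

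In both cases (L2) gives a lifting with finitely many atoms, and (L3) concludes the proof. ∎
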